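\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\str}{\mathfrak{str}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Para-linearity beyond division algebras]{Para-linearity and the Riesz representation theorem beyond division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huo and Ren proved that a Hilbert space over a normed division algebra is isomorphic to the space of its continuous para-linear functionals. We extend their theory to every real algebra $A$, associative or not, whose symmetrization is a weakly closed Jordan $*$-algebra of operators. Such an algebra may have no trace, so we replace the real part in the definition of para-linearity by a Moufang identity. We prove that the para-linear dual of any pre-Hilbert $A$-module $H$ is a self-dual Hilbert module, and that it equals $H$ exactly when the unit ball of $H$ is strongly complete. This contains both the theorem of Huo and Ren and Paschke's theorem for von Neumann algebras. We then determine the scalars for which the classical statement survives. All Hilbert $A$-modules are self-dual if and only if $A$ is a reflexive Banach space. The Riesz map is always isometric for the numerical radius. For the operator norm its largest distortion is $1$ if all elements of $A$ are normal, and $2$ otherwise.
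\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over which algebras of scalars is every continuous functional on a Hilbert space given by a vector? For associative scalars the answer belongs to the theory of Hilbert $C^*$-modules. For nonassociative scalars one must first decide what a functional is.

Octonionic Hilbert spaces go back to Goldstine and Horwitz \cite{GH}, and the appropriate functionals were found by Huo and Ren \cite{HR}. They call a real linear map $f$ from a left $\OO$-module to $\OO$ para-linear when its second associator $[p,x,f]=f(px)-pf(x)$ satisfies
\begin{equation}\label{eq:old}
\re\,[p,x,f]=0 .
\end{equation}
Their Riesz representation theorem identifies a Hilbert space over $\R$, $\C$, $\mathbb H$ or $\OO$ isometrically with its para-linear dual. They also remark that their algebraic criteria for para-linearity remain valid over Cayley--Dickson algebras. Later work has produced a structure theorem for octonionic Hilbert spaces \cite{HR2}, a spectral decomposition \cite{HRS}, a functional calculus \cite{HRSX} and a theory of partial isometries \cite{HRX}. In these papers the scalars are the octonions.

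The associative theory allows much larger algebras. Paschke \cite{Pa} showed that the dual of a pre-Hilbert module over a von Neumann algebra is a self-dual Hilbert module. Frank \cite{Fr1} characterized self-duality by completeness of the unit ball, and showed that the standard module $\ell^2(A)$ is self-dual only for finite-dimensional $A$. For the extension to monotone complete $C^*$-algebras by Hamana, Lin and Frank, which we do not pursue, see \cite{Fr2}.

We prove one theorem that contains the results of Huo--Ren and of Paschke. The scalars are as follows.

\begin{mydef}\label{def:alg}
A \textbf{coefficient algebra} is a unital real algebra $(A,\bullet)$, not necessarily associative, together with an injective linear map $\iota$ into the bounded operators on a real Hilbert space $K$, such that
$$\iota(1)=1,\qquad \iota(p\bullet p)=\iota(p)^2,$$
and $\iota(A)$ is norm closed and closed under adjoints. It is \textbf{weakly closed} if $\iota(A)$ is weak$^*$ closed.
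\end{mydef}

The norm, the involution, positivity, normality and the complex numerical radius $\nu$ are transferred to $A$ by $\iota$. Weakly closed examples include all Cayley--Dickson algebras, the split and the complex octonions, $L^\infty(\mu;\OO)$, all von Neumann algebras and all JW-algebras. We write
$$p^2=p\bullet p,\qquad p\circ q=\tfrac12(p\bullet q+q\bullet p),\qquad U_pq=2p\circ(p\circ q)-p^2\circ q .$$
As in \cite{HR}, a left $A$-module is a real vector space with a bilinear action satisfying $1x=x$ and $p(px)=p^2x$.

Condition \eqref{eq:old} has no meaning here, because $A$ need not carry a trace. Huo and Ren deduced a generalized Moufang identity from \eqref{eq:old}. We observe that the implication can be reversed (Theorem \ref{thm:same}), and we take the identity as the definition.

\begin{mydef}\label{def:para}
A real linear map $f$ from a left $A$-module $M$ to $A$ is \textbf{para-linear} if
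\begin{equation}\label{eq:para}
f(p^2x)-2p\circ f(px)+U_pf(x)=0\qquad(p\in A,\ x\in M).
\end{equation}
\end{mydef}

The three axioms of \cite{HR} for an inner product can now be kept.

\begin{mydef}\label{def:hilb}
A \textbf{pre-Hilbert $A$-module} is a left $A$-module $H$ with a real bilinear map $\ip\cdot\cdot:H\times H\to A$, called an \textbf{$A$-inner product}, such that
\begin{enumerate}
\item $y':=\ip\cdot y$ is para-linear for each $y\in H$;
\item $\ip xy^*=\ip yx$;
\item $\ip xx\ge0$, with equality only for $x=0$.
\end{enumerate}
It is a \textbf{Hilbert $A$-module} if it is complete for the norm $\|x\|=\|\ip xx\|^{1/2}$.
\end{mydef}

Let $H^*$ be the space of bounded para-linear functionals on $H$. It has two equivalent norms,
$$\|f\|=\sup_{\|x\|\le1}\|f(x)\|,\qquad \nu(f)=\sup_{\|x\|\le1}\nu(f(x)).$$
The right multiplication of \cite{HR} can be written as
\begin{equation}\label{eq:odot}
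(f\odot p)(x)=2p\circ f(x)-f(px),
\end{equation}
and $(H^*)^-$ denotes $H^*$ with the left action $p\cdot f=f\odot p^*$. We call $H$ \textbf{self-dual} if the Riesz map $y\mapsto y'$ is onto $H^*$. For weakly closed $A$, the \textbf{strong topology} of $H$ is given by the seminorms $\|x\|_\varphi=\varphi(\ip xx)^{1/2}$, where $\varphi$ is a weak$^*$ continuous positive functional.

\begin{thm}[Riesz representation theorem]\label{thm:A}
Let $A$ be a weakly closed coefficient algebra and $H$ a pre-Hilbert $A$-module.
\begin{enumerate}
\item There is exactly one $A$-inner product on $(H^*)^-$ such that
$$\ip{x'}f=f(x),\qquad \|\ip ff\|^{1/2}=\nu(f)\qquad(x\in H,\ f\in H^*).$$
It makes $(H^*)^-$ a self-dual Hilbert $A$-module. The Riesz map $H\to(H^*)^-$ is a module homomorphism preserving inner products.
\item The unit ball of $H$ is strongly dense in the unit ball of this Hilbert module.
\item The Riesz map is an isomorphism $H\cong(H^*)^-$ if and only if the closed unit ball of $H$ is strongly complete.
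\end{enumerate}
\end{thm}

The second result determines how far each assertion of the Huo--Ren theorem extends. We call $A$ \textbf{full} if some Hilbert $A$-module contains a vector $u$ with $\ip uu=1$. Every weakly closed coefficient algebra is full (Proposition \ref{prop:full}). Borrowing a term from \cite{BSS}, we call $A$ \textbf{locally complex} if its only self-adjoint elements are the real numbers.

\begin{thm}\label{thm:B}
Let $A$ be a coefficient algebra that is weakly closed or, more generally, full.
\begin{enumerate}
\item Every Hilbert $A$-module is self-dual if and only if $A$ is a reflexive Banach space.
\item In every Hilbert $A$-module, $\|y\|=\nu(y')\le\|y'\|\le2\|y\|$. If all elements of $A$ are normal, then $\|y'\|=\|y\|$. Otherwise $\|y'\|=2\|y\|$ for some nonzero vector of some Hilbert $A$-module.
\item The Riesz map is a surjective isometry onto $(H^*,\|\cdot\|)$ for every Hilbert $A$-module $H$ if and only if $(A,\circ,*)$ is a finite direct sum of locally complex algebras and reflexive algebras with trivial involution.
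\item The identity $\|f\odot p\|=\|f\|\,\|p\|$ holds on the dual of every Hilbert $A$-module if and only if $A$ is locally complex.
\end{enumerate}
\end{thm}

Thus the theorem of \cite{HR} holds without change over every Cayley--Dickson algebra. Over the split octonions the Riesz map is bijective and its sharp distortion is $2$. Over $L^\infty([0,1];\OO)$ it is isometric but not always surjective, and Theorem \ref{thm:A} decides when it is surjective.

In finite dimensions the trace reduces surjectivity to the real Riesz theorem, as in \cite{HR}. Trace duality is also the classical way of attaching a cone-valued Hermitian map to a representation of a Euclidean Jordan algebra; see Satake's theory of quasi-symmetric Siegel domains \cite{Sa}, and \cite{FK}. The difficulty therefore lies with infinite-dimensional scalars. We follow Paschke's plan of representing a functional at each normal state and then assembling the results. His assembly rests on $f(px)=pf(x)$, which is not available. Our substitute is Lemma \ref{lem:key}, which recovers a para-linear functional from its compression to a corner of $A$.

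\section{Preliminaries}

This section fixes the notation and collects the Jordan identities used later. Our reference for Jordan operator algebras is \cite{HS}.

\subsection{Coefficient algebras}
We identify $A$ with $\iota(A)$. \emph{From now on, juxtaposition of scalars denotes the operator product}, which may lie outside $A$. Put $M_pq=p\circ q$. Then $p\circ q=\frac12(pq+qp)$, $U_pq=pqp$, and
\begin{equation}\label{eq:triple}
\{p,c,q\}:=\tfrac12(pcq+qcp)=(p\circ c)\circ q+[M_p,M_c]q\in A .
\end{equation}

Let $\cA=A+iA$, acting on the complexification $K_\C$, and let $J$ be its self-adjoint part. The conjugation $\sigma(p+iq)=p-iq$ preserves Jordan products, adjoints, norms and positivity. A positive functional $\varphi$ on $\cA$ extends to a positive functional on $B(K_\C)$, and we use such an extension without comment. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
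|\varphi(h\circ d)|\le\varphi(1)^{1/2}\varphi(h^2)^{1/2}\|d\|\qquad(h\in J,\ d\in\cA).
\end{equation}
The numerical radius $\nu(a)$ is the supremum of $|\varphi(a)|$ over all states. It satisfies $\nu(a)\le\|a\|\le2\nu(a)$, and $\nu(a)=\|a\|$ for normal $a$.

Let $e\in J$ be a projection and $e^\perp=1-e$. The \emph{off-diagonal part} of $a\in\cA$ is $eae^\perp+e^\perp ae\in\cA$. An element $z$ equals its off-diagonal part if and only if $z=ez+ze$, and we then call it off-diagonal. These notions are the same for $e$ and $e^\perp$.

Suppose that $A$ is weakly closed. Then $A$ and $J$ contain the spectral projections of their self-adjoint elements. We write $\cP$ for the cone of weak$^*$ continuous positive functionals on $\cA$. Each element of the predual of $\cA$ is a linear combination of four elements of $\cP$, with control of the norms. Hence an additive, positively homogeneous function on $\cP$, bounded in modulus by a multiple of $\varphi(1)$, is evaluation at a unique element of $\cA$.

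\begin{eg}\label{eg:lc}
If $A$ is locally complex, then $A=\R\oplus V$, where $v^*=-v$ and $v^2=-\|v\|^2$ for $v\in V$. Its elements are normal and $\|\alpha+v\|^2=\alpha^2+\|v\|^2$ is a Hilbert norm. We put $\re(\alpha+v)=\alpha$.

Conversely, let $V$ be a real Hilbert space. Any unital algebra $\R\oplus V$ with $v\bullet v=-|v|^2$ is a locally complex coefficient algebra. Indeed, take for $K$ the Hilbert exterior algebra of $V$, and put $\iota(v)=c_v-c_v^*$, where $c_v\xi=v\wedge\xi$. This covers all Cayley--Dickson algebras.
\end{eg}

\begin{eg}
Unital real or complex $C^*$-algebras and unital JC-algebras are coefficient algebras. So are $\OO\otimes\C$, its real form the split octonions, and $L^\infty(\mu;\OO)$ for a $\sigma$-finite measure $\mu$. For these three, $\iota$ is left multiplication on $\OO\otimes\C$ or on $L^2(\mu;\OO)$, and $\iota(p\bullet p)=\iota(p)^2$ is the left alternative law.
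\end{eg}

\subsection{Modules}
In a left module, polarization of $p(px)=p^2x$ gives
\begin{equation}\label{eq:mod}
p(qx)+q(px)=2(p\circ q)x,\qquad\text{and hence}\qquad (U_pq)x=p(q(px)).
\end{equation}
These identities pass to the complexification, on which $\cA$ acts. If $h\in J$ is invertible, then $h(h^{-2}(hx))=x$, so the map $x\mapsto hx$ is surjective.

\subsection{The structure algebra}
A \emph{derivation} will always mean a derivation of the product $\circ$. Let $\str(A)$ be the space of linear maps $T:A\to A$ satisfying
\begin{equation}\label{eq:str}
T(p\circ q)=T(p)\circ q+p\circ T(q)-\{p,T(1),q\}.
\end{equation}
Each $M_c$ satisfies \eqref{eq:str}. Therefore $T\in\str(A)$ if and only if $T=M_{T(1)}+\delta$ with $\delta$ a derivation. Since $[M_p,M_q]$ is a derivation and $[\delta,M_p]=M_{\delta(p)}$, the space $\str(A)$ is a Lie algebra, the usual structure algebra. By \eqref{eq:triple} it contains the maps $q\mapsto\{p,c,q\}$. Together with $T$ it contains $p\mapsto T(p^*)^*$. We define $\str(\cA)$ in the same way with complex linear maps, and the same remarks apply.

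\begin{lemma}\label{lem:str}
Let $T\in\str(\cA)$.
\begin{enumerate}
\item $T$ is bounded.
\item Let $e\in J$ be a projection and $t$ the off-diagonal part of $T(e^\perp)$. For every off-diagonal $z\in\cA$,
\begin{equation}\label{eq:peirce}
eT(e^\perp)e=0,\qquad eT(z)e=e(tz+zt)e .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is known (see \cite{Up}); we recall the standard dissipativity argument. It suffices to treat a derivation $\delta$ with $\delta(J)\subset J$. Let $a\in J$ and let $\varphi$ be a state with $|\varphi(a)|=\|a\|$. For one choice of sign, $\|a\|\mp a=b^2$ with $b\in J$ and $\varphi(b^2)=0$. Hence $\varphi(\delta(a))=\mp2\varphi(b\circ\delta(b))=0$. Now let $a_n\to0$ and $\delta(a_n)\to c$ in $J$. For $\lambda>0$ choose states with $|\varphi_n(a_n+\lambda c)|=\|a_n+\lambda c\|$. Then $|\varphi_n(c)|\to\|c\|$ and $\varphi_n(\delta(a_n))=-\lambda\varphi_n(\delta(c))$, so $\|c\|\le\lambda\|\delta(c)\|$. Thus $c=0$, and the closed graph theorem applies.

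For (2), apply \eqref{eq:str} to $e^\perp=e^\perp\circ e^\perp$ and to $z=2e^\perp\circ z$, and multiply by $e$ on both sides. In the second case the result is $e(T(e^\perp)z+zT(e^\perp))e$, which equals $e(tz+zt)e$.
\end{proof}

The next lemma is an operator version of part of a fact familiar from the Kantor--Koecher--Tits construction: the first prolongation of the structure algebra consists of the maps $\{\cdot,c,\cdot\}$.

\begin{lemma}\label{lem:prol}
Let $B:\cA\times\cA\to\cA$ be bilinear, with $B(p,\cdot)$ and $B(\cdot,p)$ in $\str(\cA)$ for every $p$. Then
$$B(p,1)+B(1,p)=2p\circ B(1,1).$$
\end{lemma}

\begin{proof}
Assume first that $\cA$ is weakly closed. The map
$$S(p,q)=B(p,q)+B(q,p)-2\{p,B(1,1),q\}$$
is symmetric, lies in $\str(\cA)$ in each variable, and has $S(1,1)=0$. So $\delta=S(1,\cdot)$ is a derivation, and we must show that it vanishes.

Let $e$ be a projection and $t$ the off-diagonal part of $S(e^\perp,e^\perp)$. The two identities in \eqref{eq:peirce} give
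$$e(tt^*+t^*t)e=eS(e^\perp,t^*)e=eS(t^*,e^\perp)e=0 .$$
Thus $et=te=0$, and so $t=0$. In the same way $S(e,e)$ has no off-diagonal part. Hence neither has
$$2\delta(e)=S(e+e^\perp,e-e^\perp)=S(e,e)-S(e^\perp,e^\perp).$$
But $\delta(e)=2e\circ\delta(e)$ is off-diagonal, so $\delta(e)=0$. As $\delta$ is bounded, the spectral theorem gives $\delta=0$.

In general, $B$ is bounded by Lemma \ref{lem:str} and uniform boundedness. The bidual $\cA^{**}$ is a weakly closed Jordan $*$-subalgebra of the von Neumann algebra $B(K_\C)^{**}$, so the first part applies to it. Extend $B$ by the iterated weak$^*$ limit
$$\widetilde B(a,b)=\lim_\alpha\lim_\beta B(a_\alpha,b_\beta),$$
where $a_\alpha\to a$ and $b_\beta\to b$ are bounded nets in $\cA$. Multiplication is separately weak$^*$ continuous. Hence \eqref{eq:str} is preserved under pointwise weak$^*$ limits of maps, and under weak$^*$ continuous extension from $\cA$ to $\cA^{**}$. In either variable, $\widetilde B$ arises from $B$ by these two operations. So it lies in $\str(\cA^{**})$ in each variable, and the result follows.
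\end{proof}

\section{$A$-para-linear functions}

Let $M$ be a left $A$-module and $f:M\to A$ a real linear map. For $x\in M$ we put
$$T_x(p)=f(px).$$
We first restate Definition \ref{def:para} in three ways.

\begin{prop}\label{prop:para}
The map $f$ is para-linear if and only if $T_x\in\str(A)$ for all $x$, and also if and only if
\begin{equation}\label{eq:mouf}
(f\odot p)(px)=U_pf(x)\qquad(p\in A,\ x\in M).
\end{equation}
If $A$ is flexible, it is also equivalent to require that the second associator $p\mapsto f(px)-p\bullet f(x)$ be a derivation for each $x$.
\end{prop}

\begin{proof}
Identity \eqref{eq:str} for $T_x$ is the polarization of \eqref{eq:para}, and \eqref{eq:mouf} is \eqref{eq:para} rearranged. The linearized flexible law says that $p\mapsto p\bullet c-p\circ c$ is a derivation for every $c$. This gives the last assertion.
\end{proof}

In a Cayley--Dickson algebra $\re(p\bullet q)=\re(p\circ q)$. The next theorem therefore shows that our notion agrees with that of \cite{HR}.

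\begin{thm}\label{thm:same}
Let $A=\R\oplus V$ be locally complex. Then $f$ is para-linear if and only if
$$r(p,x):=\re\big(f(px)-p\circ f(x)\big)$$
vanishes for all $p\in A$ and $x\in M$.
\end{thm}

\begin{proof}
The left side of \eqref{eq:para} and $r(p,x)$ are both homogeneous in $p$, and neither changes when a real number is added to $p$. So it suffices to consider a unit vector $p=v\in V$. Let $\alpha+\beta v$ and $\alpha_1+\beta_1v$ be the orthogonal projections of $f(x)$ and $f(vx)$ on $\R+\R v$. Then
$$v\circ f(vx)=\alpha_1v-\beta_1,\qquad U_vf(x)=f(x)-2\alpha-2\beta v .$$
The left side of \eqref{eq:para} is thus
$$2(\beta_1-\alpha)-2(\alpha_1+\beta)v=2r(v,vx)-2r(v,x)v ,$$
which proves both implications.
\end{proof}

\begin{thm}\label{thm:right}
The para-linear functions on $M$ form a right $A$-module under \eqref{eq:odot}.
\end{thm}

\begin{proof}
Let $f$ be para-linear. By \eqref{eq:mod},
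$$(f\odot p)(qx)=2p\circ T_x(q)-2T_x(p\circ q)+T_{px}(q)=\big(2[M_p,T_x]+T_{px}\big)(q).$$
Since $\str(A)$ is a Lie algebra, $f\odot p$ is para-linear. Clearly $f\odot1=f$. Finally, by \eqref{eq:mouf} and \eqref{eq:para},
\begin{align*}
((f\odot p)\odot p)(x)&=4p\circ(p\circ f(x))-2p\circ f(px)-U_pf(x),\\
(f\odot p^2)(x)&=2p^2\circ f(x)-2p\circ f(px)+U_pf(x).
\end{align*}
The right sides agree by the definition of $U_p$.
\end{proof}

\section{Hilbert $A$-modules}

Throughout this section $H$ is a pre-Hilbert $A$-module and $\cH=H+iH$. We extend the action complex bilinearly, functionals complex linearly, and the inner product sesquilinearly, with linearity in the first variable. The polarized identities are multilinear, so Proposition \ref{prop:para} and Hermitian symmetry remain valid on $\cH$.

\subsection{Consequences of the axioms}
Definition \ref{def:hilb} contains no rule for moving a scalar across the inner product. Such a rule follows from the axioms. Over $\OO$ it is due to \cite{HR}, where it accounts for the redundant axiom of Goldstine and Horwitz. Identities of this form also occur in Satake's finite-dimensional theory \cite{Sa}.

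\begin{thm}\label{thm:adj}
For $p,q\in\cA$ and $x,y\in\cH$,
\begin{align}
y'\odot p&=(p^*y)',\label{eq:adj}\\
\ip{px}{p^*y}&=U_p\ip xy,\label{eq:U}\\
\ip{px}{qy}+\ip{q^*x}{p^*y}&=2\{p,\ip xy,q^*\}.\label{eq:Upol}
\end{align}
Moreover, $\ip zz\ge0$ for every $z\in\cH$.
\end{thm}

\begin{proof}
The map $B(p,q)=\ip{px}{q^*y}=\ip{q^*y}{px}^*$ satisfies the hypothesis of Lemma \ref{lem:prol}. Hence $\ip{px}y+\ip x{p^*y}=2p\circ\ip xy$, which is \eqref{eq:adj}. Evaluating \eqref{eq:adj} at $px$ and using \eqref{eq:mouf} gives \eqref{eq:U}. Polarization gives \eqref{eq:Upol}.

For $z=x+iy$ with $x,y\in H$ we have
\begin{equation}\label{eq:cx}
\ip zz+\sigma\ip zz=2\ip xx+2\ip yy\ge0 .
\end{equation}
Let $h\ge0$ be the negative part of $\ip zz\in J$. By \eqref{eq:U}, $\ip{hz}{hz}=-h^3$. Applying \eqref{eq:cx} to $hz$ gives $h^3+\sigma(h^3)\le0$. Both terms are positive, so $h=0$.
\end{proof}

\subsection{The norm}
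By Theorem \ref{thm:adj}, $\varphi(\ip\cdot\cdot)$ is a semi-inner product on $\cH$ for every positive functional $\varphi$. We denote its seminorm by $\|\cdot\|_\varphi$. Then $\|x\|=\|\ip xx\|^{1/2}$ is the supremum of $\|x\|_\varphi$ over all states. By \eqref{eq:cx}, $\max(\|x\|,\|y\|)\le\|x+iy\|$ for $x,y\in H$. So $\|\cdot\|$ is a norm on $\cH$, and bounded functionals on $H$ have bounded extensions to $\cH$.

\begin{prop}\label{prop:norm}
For $x,y\in\cH$, $h\in J$ and $p\in\cA$,
\begin{gather}
\nu(\ip xy)\le\|x\|\,\|y\|,\qquad \|hx\|\le\|h\|\,\|x\|,\label{eq:CS}\\
\ip{px}{px}\le\|x\|^2(pp^*+p^*p).\label{eq:px}
\end{gather}
Consequently $H^*$ is a Banach space and a right $A$-module, and $\|y\|=\nu(y')\le\|y'\|\le2\|y\|$ for $y\in H$.
\end{prop}

\begin{proof}
The first inequality is the Cauchy--Schwarz inequality at each state. The second follows from \eqref{eq:U}. Inequality \eqref{eq:px} follows from \eqref{eq:Upol} with $q=p$ and $y=x$, and it shows that $\odot$ preserves boundedness. Condition \eqref{eq:para} passes to pointwise limits, so $H^*$ is complete. The last assertion follows from \eqref{eq:CS} and $\nu(\ip yy)=\|y\|^2$.
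\end{proof}

These estimates also show that the completion of a pre-Hilbert $A$-module is a Hilbert $A$-module.

\subsection{Existence of Hilbert modules}
The results of this subsection are not needed for Theorem \ref{thm:A}. They show that modules exist even when $A$ is not a module over itself, as happens for the sedenions.

\begin{eg}\label{eg:mod}
Let $A=\R\oplus V$ be locally complex and let $(v_j)$ be an orthonormal basis of $V$. As in \cite{HR}, define on $K$
$$\ip xy=(x,y)_K-\sum_j(v_jx,y)_K\,v_j .$$
The vectors $v_jx$ are orthogonal and have the same norm as $x$, so the series converges. Para-linearity follows from Theorem \ref{thm:same}. Since each $v_j$ is skew-adjoint, the form is Hermitian and $\ip xx=(x,x)_K$. Thus $K$ is a Hilbert $A$-module and $A$ is full.
\end{eg}

A unital $C^*$-algebra is full, with $H=A$ and $\ip xy=xy^*$. The general construction below uses positive projections of the kind studied by Effros and St\o rmer \cite{ES}.

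\begin{prop}\label{prop:full}
Every weakly closed coefficient algebra is full.
\end{prop}

\begin{proof}
It suffices to find a complex $\cA$-module with a sesquilinear inner product satisfying the three axioms, and a vector with $\ip uu=1$. Indeed, the map $\frac12(\mathrm{id}+\sigma):\cA\to A$ is positive and faithful, and it commutes with $*$ and with $M_p$ for $p\in A$. Composing with it gives an $A$-inner product, and we then complete. The required property of $\cA$ passes to $\ell^\infty$-direct sums.

We quote two structure theorems. First, a JW-algebra is the direct sum of an algebra of type $\mathrm I_2$ and an algebra with no summand of that type. A JW-algebra of the second kind is reversible: it contains $a_1\cdots a_n+a_n\cdots a_1$ whenever it contains $a_1,\dots,a_n$ \cite[\S5.3]{HS}. Second, a JW-algebra of type $\mathrm I_2$ is isomorphic to an $\ell^\infty$-direct sum of algebras $L^\infty(\mu;S)$, where each $S$ is a spin factor \cite{St}. This leaves two cases.

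Let $J=L^\infty(\mu;S)$. The complexification of $S$ is also the complexification of a locally complex algebra. Take $K$ as in Example \ref{eg:mod}, and use $L^\infty(\mu;K_\C)$ with pointwise operations.

Let $J$ have no summand of type $\mathrm I_2$. Fix a transposition $a\mapsto a^t$ of $B(K_\C)$, and replace $\cA$ by its image under $a\mapsto(a,a^t)$. The involutive $*$-antiautomorphism $\Phi(a,b)=(b^t,a^t)$ fixes $\cA$ pointwise. Let $\mathcal W$ be the associative algebra generated by $\cA$. By reversibility,
$$\ip xy=\tfrac12\big(xy^*+\Phi(xy^*)\big)$$
belongs to $\cA$ for $x,y\in\mathcal W$. This form is Hermitian and positive definite, and $\ip11=1$. The map $p\mapsto\ip{px}y$ has the form $p\mapsto pb+dp$, so it satisfies \eqref{eq:str}.
\end{proof}

\section{Riesz representation theorem}

In this section $A$ is weakly closed and $H$ is a pre-Hilbert $A$-module. We regard $\cH^*=H^*+iH^*$ as a space of complex linear maps $\cH\to\cA$, and we write $C_f$ for the operator norm of such a map. Compositions are written without a symbol, as in $\varphi f$ and $\varphi U_h$.

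\subsection{Localization at a positive functional}
We begin by showing that bounded para-linear functionals are strongly continuous. The normalization of $x$ is modelled on \cite{Pa}, and averaging over symmetries is a standard device for derivations.

\begin{lemma}\label{lem:loc}
For $f\in\cH^*$, $\varphi\in\cP$ and $x\in\cH$,
$$|\varphi(f(x))|\le5C_f\,\varphi(1)^{1/2}\|x\|_\varphi .$$
\end{lemma}

\begin{proof}
Let $m=\ip xx$ and $\varepsilon>0$. Choose spectral projections $e_1,\dots,e_n$ of $m$ with sum $1$, and numbers $\lambda_j>0$, such that $a=\sum\lambda_je_j$ satisfies $m\le a^2\le m+\varepsilon$. Write $x=ax_0$. By \eqref{eq:U}, $a\ip{x_0}{x_0}a=m$, so $\|x_0\|\le1$.

We have $f(px_0)=p\circ c+\delta(p)$, where $\|c\|\le C_f$ and $\delta$ is a derivation. By \eqref{eq:CS}, $\|\delta(h)\|\le2C_f\|h\|$ for $h\in J$. Let $s=\sum\pm e_j$ with independent uniform signs. Since $\delta(e_j)=2e_j\circ\delta(e_j)$,
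$$f(x)=a\circ c+2\sum_j\lambda_je_j\circ\delta(e_j)=a\circ c+2\,\mathbb E\big[(sa)\circ\delta(s)\big].$$
Here $sa\in J$ and $(sa)^2=a^2$. So \eqref{eq:cs} gives $|\varphi(f(x))|\le5C_f\varphi(1)^{1/2}\varphi(a^2)^{1/2}$. Let $\varepsilon\to0$.
\end{proof}

Let $E_\varphi$ be the Hilbert space of linear forms on $\cH$ that are bounded for $\|\cdot\|_\varphi$. By Lemma \ref{lem:loc}, $\varphi f\in E_\varphi$ for $f\in\cH^*$, and we put
$$\|f\|_\varphi=\|\varphi f\|_{E_\varphi}\le5C_f\varphi(1)^{1/2}.$$
These seminorms define the strong topology of $\cH^*$. Note that $\|y'\|_\varphi=\|y\|_\varphi$.

By the classical Riesz theorem, the functionals $y'$ are dense in $\cH^*$ for each single seminorm. We need density for finitely many seminorms at once. This is not automatic, since we do not yet know that $\|f\|_\varphi$ increases with $\varphi$.

\subsection{Simultaneous approximation}
Call a projection $e\in J$ \emph{movable} if there is $v\in J$ with
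$$\|v\|\le1,\qquad v=ev+ve,\qquad v^2e=e .$$
Call it \emph{totally central} if every projection $q\le e$ in $J$ commutes with all of $\cA$.

\begin{lemma}\label{lem:part}
There is an orthogonal family of projections in $J$ with sum $1$, each of which is movable or totally central.
\end{lemma}

\begin{proof}
Suppose that a projection $q\in J$ does not commute with $\cA$. Then some element of $J$ has a nonzero off-diagonal part $b$ relative to $q$. Since $b$ anticommutes with $q-q^\perp$, so does $v=\operatorname{sgn}(b)\in J$. Hence $v=qv+vq$, and the projection $v^2$ commutes with $q$. Put $e=qv^2\in J$. As $v^3=v$, we get $ev+ve=v\ne0$ and $v^2e=e$. Thus $q$ dominates a nonzero movable projection.

Now take a maximal orthogonal family of nonzero movable projections. By the above, the complement of its sum is totally central. Add it to the family.
\end{proof}

The following estimate is the main step.

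\begin{lemma}\label{lem:key}
Let $e$ be movable or totally central, and let $\varphi\le\psi$ in $\cP$. Then for $f\in\cH^*$ and $x\in\cH$,
$$|\varphi((f\odot e)(x))|\le3\,\psi(1)^{1/2}\,\|f\|_{\psi U_e}\,\|x\| .$$
\end{lemma}

\begin{proof}
Put $N=\|f\|_{\psi U_e}$. We first treat a movable projection $e$, with $v$ as in the definition.

Suppose that $ex=0$, and let $t$ be the off-diagonal part of $f(x)=T_x(e^\perp)$. By \eqref{eq:peirce}, $ef(x)e=0$, and for every off-diagonal $z$ we have
\begin{equation}\label{eq:corner}
(f\odot e)(x)=t=et+te,\qquad ef(zx)e=e(tz+zt)e .
\end{equation}
Let $d=\psi(e(tt^*+t^*t)e)$. Taking $z=t^*$ and using \eqref{eq:px}, we find
$$d=\psi U_e(f(t^*x))\le N\|t^*x\|_{\psi U_e}\le N\|x\|\,d^{1/2}.$$
Thus $d^{1/2}\le N\|x\|$. For any contractions $b_1,b_2$ on $K_\C$, the Cauchy--Schwarz inequality and $\varphi\le\psi$ now give
\begin{equation}\label{eq:bb}
\begin{split}
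|\varphi(etb_1+b_2te)|&\le\varphi(1)^{1/2}\big(\varphi(ett^*e)^{1/2}+\varphi(et^*te)^{1/2}\big)\\
&\le(2\psi(1)d)^{1/2}\le\sqrt2\,\psi(1)^{1/2}N\|x\| .
\end{split}
\end{equation}
With $b_1=b_2=1$ this bounds $|\varphi((f\odot e)(x))|$.

Suppose next that $ex=x$, and put $x_1=vx$. By \eqref{eq:mod}, $e(vx)+v(ex)=vx$, so $ex_1=0$. The element $r=v^2-e$ has $e\circ r=0$, so $e(rx)=-rx$. As $e$ acts idempotently, $rx=0$. Hence $vx_1=v^2x=x$. Let $t$ now be the off-diagonal part of $f(x_1)$. By \eqref{eq:mouf} and \eqref{eq:corner},
$$(f\odot e)(x)=ef(x)e=ef(vx_1)e=et(ve)+(ev)te .$$
Since $\|x_1\|\le\|x\|$, estimate \eqref{eq:bb} for $x_1$ gives the same bound as before. A general vector is the sum of $ex$ and $e^\perp x$, each of norm at most $\|x\|$. As $2\sqrt2\le3$, the movable case is proved.

Now let $e$ be totally central. Then $e\cA$ is a commutative von Neumann algebra. If $\delta$ is a derivation and $q\le e$ is a projection, then $\delta(q)$ is off-diagonal for $q$ and commutes with $q$, so it is zero. Hence $\delta$ vanishes on $e\cA$, and $f(bx)=bf(x)$ for $b\in e\cA$. In particular $(f\odot e)(x)=ef(x)$. By the Radon--Nikodym theorem there is $b\in e\cA$ with $0\le b\le e$ and $\varphi(a)=\psi(ba)$ for $a\in e\cA$. Therefore
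$$|\varphi((f\odot e)(x))|=|\psi U_e(f(bx))|\le N\psi(1)^{1/2}\|x\| .\qedhere$$
\end{proof}

\begin{thm}\label{thm:dense}
The set $\{y':y\in\cH\}$ is strongly dense in $\cH^*$, and $\{y':y\in H\}$ is strongly dense in $H^*$.
\end{thm}

\begin{proof}
Fix $\varphi_1,\dots,\varphi_n\in\cP$ and put $\psi=\sum\varphi_k$. Define
$$\Lambda:\cH^*\to E_{\varphi_1}\oplus\dots\oplus E_{\varphi_n},\qquad \Lambda f=(\varphi_1f,\dots,\varphi_nf),$$
and let $F$ be the closure of the subspace $\{\Lambda y':y\in\cH\}$. We must show that $\Lambda f\in F$ for every $f\in\cH^*$.

Let $e$ belong to the family of Lemma \ref{lem:part}. Choose $y_j\in\cH$ with $\|f-y_j'\|_{\psi U_e}\to0$. By \eqref{eq:U}, $\|ey\|_{\varphi_k}\le\|ey\|_\psi=\|y\|_{\psi U_e}$, so $\Lambda((ey_j)')$ is a Cauchy sequence. By \eqref{eq:adj},
$$(f-y_j')\odot e=f\odot e-(ey_j)' .$$
Lemma \ref{lem:key}, applied to $f-y_j'$, shows that the limit of this sequence is $\Lambda(f\odot e)$. Thus $\Lambda(f\odot e)\in F$.

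Let $r$ run through the complements of the finite partial sums of the family. Then $\Lambda f-\Lambda(f\odot r)\in F$. The net $\Lambda(f\odot r)$ is bounded, because $C_{f\odot r}\le3C_f$. By \eqref{eq:cs}, \eqref{eq:U} and Lemma \ref{lem:loc},
$$|\varphi_k((f\odot r)(x))|\le7C_f\,\varphi_k(1)^{1/2}\varphi_k(r)^{1/2}\|x\|\longrightarrow0\qquad(x\in\cH).$$
So $\Lambda(f\odot r)\to0$ weakly. Since $F$ is weakly closed, $\Lambda f\in F$.

For the second assertion, let $\sigma$ also denote the conjugation of $\cH$. Put $f^\sigma=\sigma f\sigma$ and $\varphi^\sigma(a)=\overline{\varphi(\sigma a)}$. Then $\|f^\sigma\|_\varphi=\|f\|_{\varphi^\sigma}$ and $(y')^\sigma=(\sigma y)'$. If $f\in H^*$ and $y_\alpha'\to f$ strongly, then $f^\sigma=f$. Hence the vectors $\frac12(y_\alpha+\sigma y_\alpha)\in H$ also approximate $f$.
\end{proof}

\subsection{The dual module}
We can now assemble the inner product.

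\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Construction.} For $f,g\in H^*$ let $(f,g)_\varphi$ be the inner product of $\varphi g$ with $\varphi f$ in $E_\varphi$, so that $(x',g)_\varphi=\varphi(g(x))$. When $f=x'$, this is additive and positively homogeneous in $\varphi$. By Theorem \ref{thm:dense}, the same holds for every $f$. Also $|(f,g)_\varphi|\le25C_fC_g\varphi(1)$. So there is a unique $\ip fg\in\cA$ with
$$\varphi(\ip fg)=(f,g)_\varphi\qquad(\varphi\in\cP).$$
This form is real bilinear, Hermitian and positive definite. It satisfies $\ip{x'}g=g(x)$ and $\varphi(\ip ff)=\|f\|_\varphi^2$. The map $f\mapsto\ip fg$ is continuous from the strong topology to the weak$^*$ topology. By Theorem \ref{thm:dense}, its values therefore lie in $A$.

\emph{Para-linearity.} Let $h\in J$ be invertible. Then $x\mapsto hx$ maps $\cH$ onto itself, and \eqref{eq:mouf} and \eqref{eq:U} give
$$\|f\odot h\|_\varphi=\|f\|_{\varphi U_h}\qquad(f\in\cH^*).$$
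Such elements $h$ span $\cA$. Hence $f\mapsto p\cdot f$ is strongly continuous for every $p\in A$. By \eqref{eq:adj}, $p\cdot x'=(px)'$. So the identity
$$\ip{p^2\cdot f}g-2p\circ\ip{p\cdot f}g+U_p\ip fg=0$$
holds for $f=x'$, because $g$ is para-linear. By density it holds for all $f\in H^*$. Thus $\widehat H=(H^*)^-$ is a pre-Hilbert $A$-module, and the Riesz map preserves the action and the inner product. We identify $H$ with its image and write $\|f\|_{\widehat H}=\|\ip ff\|^{1/2}$.

\emph{Density of the unit ball.} We use a truncation of Egorov type. Let $\|f\|_{\widehat H}\le1$, let $\varphi\in\cP$ be a state, and let $\varepsilon>0$. Choose $y\in H$ such that $m=\ip{f-y}{f-y}$ has $\varphi(m)\le\varepsilon^4$. Let $e\in A$ be the spectral projection of $m$ for $[0,\varepsilon^2]$. Then $\varphi(e^\perp)\le\varepsilon^2$. Applying \eqref{eq:U} in $\widehat H$, we get $\|e\cdot(f-y)\|_{\widehat H}\le\varepsilon$, and therefore
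$$\|ey\|\le1+\varepsilon,\qquad \|f-ey\|_\varphi\le\|e^\perp\cdot f\|_\varphi+\varepsilon\le2\varepsilon .$$
Any finite set of the strong seminorms is dominated by a multiple of the seminorm of one state. Dividing $ey$ by $1+\varepsilon$ proves (2).

\emph{The norm.} By \eqref{eq:CS} in $\widehat H$, $\nu(f)\le\|f\|_{\widehat H}$. Conversely, let $\|f\|_{\widehat H}=1$, and take a net $y_\alpha$ in the unit ball of $H$ converging strongly to $f$. For each state $\varphi\in\cP$,
$$\varphi(\ip ff)=\lim_\alpha|\varphi(f(y_\alpha))|\le\nu(f).$$
Hence $\|f\|_{\widehat H}=\nu(f)$. By Proposition \ref{prop:norm}, $\widehat H$ is complete.

\emph{Self-duality and uniqueness.} By Lemma \ref{lem:loc} for $\widehat H$ and the strong density of $H$, a bounded para-linear functional $G$ on $\widehat H$ is determined by its restriction $g$ to $H$. Now $g\in H^*$, and $\ip\cdot g$ has the same restriction. So $G=\ip\cdot g$. If $\ip\cdot\cdot_1$ is another inner product as in (1), this argument applies to $G=\ip\cdot g_1$ and gives uniqueness. This completes (1).

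\emph{The criterion.} If the unit ball of $H$ is strongly complete, then $H=\widehat H$ by (2). Conversely, let $H$ be self-dual and let $(y_\alpha)$ be a strongly Cauchy net in its unit ball. The weak$^*$ limit $f(x)=\lim\ip x{y_\alpha}$ exists, is para-linear, and has $\nu(f)\le1$. So $f=y'$ with $\|y\|\le1$. For $\varphi\in\cP$,
$$\|y-y_\alpha\|_\varphi^2=\lim_\beta\varphi(\ip{y-y_\alpha}{y_\beta-y_\alpha})\le\|y-y_\alpha\|_\varphi\,\limsup_\beta\|y_\beta-y_\alpha\|_\varphi .$$
Thus $y_\alpha\to y$ strongly, which proves (3).
\end{proof}

\begin{rem}
For $A=\R,\C,\mathbb H,\OO$ the strong topology is the norm topology and $\nu(f)=\|f\|$. By Theorem \ref{thm:same}, we recover the Riesz theorem of \cite{HR}.

Now let $A$ be a von Neumann algebra and $H$ a pre-Hilbert $C^*$-module in the usual sense. Every $A$-linear functional is para-linear. Conversely, Theorem \ref{thm:dense} shows that a bounded para-linear functional is a pointwise weak$^*$ limit of the $A$-linear maps $y'$, so it is $A$-linear. Hence $H^*$ is Paschke's dual, and we recover \cite[Theorem 3.2]{Pa}.
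\end{rem}

\section{The range of validity of the classical statement}

We now prove Theorem \ref{thm:B}. The counterexamples rest on two properties of the scalars. Both are real Jordan versions of classical facts about $C^*$-algebras; the second corresponds to Kaplansky's characterization of commutativity.

\begin{lemma}\label{lem:scalars}
Let $A$ be a coefficient algebra.
\begin{enumerate}
\item If $A$ is not reflexive, it contains positive elements $h_1,h_2,\dots$ of norm one with $h_jh_k=0$ for $j\ne k$.
\item If some element of $A$ is not normal, there is $n\in A$ with $\|n\|=1$ and $n^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that there is no such sequence. By the functional calculus, each self-adjoint element of $A$ has finite spectrum. There is no infinite orthogonal family of nonzero projections, so $1=e_1+\dots+e_k$ with minimal projections $e_j\in A$. For self-adjoint $a\in A$ we then have $e_jae_j=\lambda_j(a)e_j$ with $\lambda_j(a)\in\R$. Put $\tau=\sum\lambda_j$. If $a\ge0$, then
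$$\|a\|\le\sum_j\|a^{1/2}e_ja^{1/2}\|=\sum_j\|e_jae_j\|=\tau(a).$$
Hence $\|p\|^2\le\tau(pp^*+p^*p)\le2k\|p\|^2$. So $A$ has an equivalent Hilbert norm and is reflexive.

(2) There are a self-adjoint $h$ and a skew-adjoint $k$ in $A$ that do not commute. For $\lambda\in\R$ put $a=(\lambda-h)_+$ and $b=(h-\lambda)_+$. Suppose that $akb=0$ for all $\lambda$, and let $E$ be the spectral measure of $h$. Then $E(-\infty,\lambda)\,k\,E(\lambda,\infty)=0$. Taking limits from the right gives $E(-\infty,\lambda]\,k\,E(\lambda,\infty)=0$. Taking adjoints, we see that $k$ commutes with $h$, a contradiction.

So $c=akb\ne0$ for some $\lambda$, and $c^2=0$. The elements
$$c-c^*=2\{a,k,b\},\qquad cc^*=-U_aU_kb^2,\qquad c^*c=-U_bU_ka^2$$
lie in $A$, and hence so does $s=|c^*|-|c|$. We have $|c^*|c=c|c|$ and $|c|c=c|c^*|=|c|\,|c^*|=0$. It follows that $s$ anticommutes with $c-c^*$ and that $s^2=cc^*+c^*c=-(c-c^*)^2$. Thus $s+c-c^*$ has square zero. It is nonzero because its skew part $c-c^*$ is nonzero.
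\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix a Hilbert $A$-module $H_0$ and $u_0\in H_0$ with $\ip{u_0}{u_0}=1$.

(1) Let $A$ be reflexive. Its unit ball is weakly compact, so $A$ is weakly closed by the Krein--\v Smulian theorem. Every bounded functional on $\cA$ is then weak$^*$ continuous. Let $H$ be a Hilbert $A$-module and $f\in\widehat H$. Take $y_\alpha\in H$ converging strongly to $f$. Then $m_\alpha=\ip{f-y_\alpha}{f-y_\alpha}$ tends weakly to $0$. By Mazur's theorem, there are convex combinations $\sum\theta_\alpha m_\alpha$ of arbitrarily small norm. For $y=\sum\theta_\alpha y_\alpha$, convexity of each $\|\cdot\|_\varphi^2$ gives
$$\ip{f-y}{f-y}\le\sum\theta_\alpha m_\alpha .$$
So $H$ is norm dense in $\widehat H$. Being complete, it equals $\widehat H$.

Now suppose that $A$ is not reflexive, and take $(h_j)$ from Lemma \ref{lem:scalars}. Let $H$ be the completion of the module of finitely supported sequences in $H_0$, with inner product $\sum_j\ip{x_j}{y_j}$. Let $z_j\in H$ have the entry $h_ju_0$ in place $j$ and zeros elsewhere. By \eqref{eq:U},
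$$\|z_1+\dots+z_k\|^2=\|h_1^2+\dots+h_k^2\|=1 .$$
The functionals $(z_1+\dots+z_k)'$ are uniformly bounded and converge on a dense subspace. So they converge pointwise to some $f\in H^*$. Suppose that $f=y'$, and choose a finitely supported $y_0$ with $\|y-y_0\|<1$. For $j$ outside the support of $y_0$,
$$1=\nu(h_j^2)=\nu(f(z_j))=\nu(\ip{z_j}{y-y_0})<1,$$
a contradiction. Thus $H$ is not self-dual.

(2) The inequalities are in Proposition \ref{prop:norm}. If all elements of $A$ are normal, then $\|y'\|=\nu(y')=\|y\|$. Otherwise take $n$ from Lemma \ref{lem:scalars}.

Let $H_0^c$ be the space $H_0$ with the action $(p,x)\mapsto p^*x$ and the inner product $(x,y)\mapsto\ip yx$. It is a Hilbert $A$-module, because $*$ is an automorphism of $(A,\circ)$. In $H=H_0\oplus H_0^c$ put $u=(u_0,u_0)/\sqrt2$. By \eqref{eq:Upol},
$$\ip{pu}{qu}=p\circ q^*\qquad(p,q\in A).$$
Put $x=nu$ and $y=n^*x$. The positive contractions $nn^*$ and $n^*n$ have product zero, so $nn^*+n^*n\le1$. Hence $\|x\|^2=\|n\circ n^*\|\le\frac12$, and $\|y\|^2\le\frac12$ by \eqref{eq:px}. On the other hand, \eqref{eq:U} gives
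$$\ip xy=U_n\ip u{nu}=nn^*n,$$
which has norm $1$. Therefore $y\ne0$ and $\|y'\|\ge\sqrt2\ge2\|y\|$.

(3) By (1) and (2), the stated property holds if and only if $A$ is reflexive and all its elements are normal. The direct sums in the statement satisfy both conditions.

Conversely, assume both conditions. Let $Z$ be the set of self-adjoint elements of $A$ that commute as operators with all of $A$. It is a reflexive algebra of the form $C(X;\R)$, so it is finite-dimensional. Splitting $A$ along the minimal projections of $Z$, we may assume that $Z=\R$.

If $A$ has no nonzero skew-adjoint element, its involution is trivial. Otherwise let $k\ne0$ be skew-adjoint. By normality, every self-adjoint element commutes with every skew-adjoint one. So $k^2$ commutes with elements of both kinds. Hence $k^2\in Z$, and $k$ is invertible. If $h,h_1\in A$ are self-adjoint, then $hk=h\circ k$ is skew-adjoint and commutes with $h_1$. This gives $(hh_1-h_1h)k=0$, and so $h\in Z=\R$. Thus $A$ is locally complex.

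(4) Let $A=\R\oplus V$ be locally complex and $p=\alpha+v$. For $y\in H$ the element $m=\ip yy$ is real, and $\re\ip{vy}y=0$ by Theorem \ref{thm:same}. By \eqref{eq:U},
$$\ip{py}{py}=\alpha^2m+2\alpha\re\ip{vy}y-U_vm=\|p\|^2m .$$
By (3), every $f\in H^*$ has the form $y'$ with $\|f\|=\|y\|$. So \eqref{eq:adj} gives $\|f\odot p\|=\|p^*y\|=\|f\|\,\|p\|$.

If $A$ is not locally complex, the functional calculus provides nonzero positive $a,b\in A$ with $ab=0$. By \eqref{eq:U}, $\ip{a(bu_0)}{a(bu_0)}=ab^2a=0$. Hence $(u_0'\odot b)\odot a=0$ although $u_0'$, $a$ and $b$ are nonzero. So the norm identity fails on $H_0^*$.
\end{proof}

\end{document}
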